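\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\title{On counting short addition chains: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F(m,r)$ count the integers in $[2^m,2^{m+1})$ that have an addition chain of length at most $m+r$, and let $G(m,r)$ count the addition chains of length $m+r$ that end in this interval. De Koninck, Doyon and Verreault recently proved that
$$
F(m,r)=m^re^{O_c(r)}\qquad\mbox{and}\qquad G(m,r)=\left(\frac{m^2}{r}\right)^re^{O(r)},
$$
the first for $m^{0.9}<r\le cm/\log m$ with $0<c<\log 2$ fixed, the second for $m^{0.9}<r<m$. We give a short, self-contained proof of both estimates. The two upper bounds come from a single weighted count, and the lower bound for $F$ comes from iterating one injective construction. The proof also removes the condition $r>m^{0.9}$ from the first estimate and, in the second, replaces $0.9$ by the best possible exponent $0.2904\ldots$.
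\end{abstract}

\section{Introduction}

An {\it addition chain} of length $k$ leading to $n$ is a list of integers $1=a_0<a_1<\cdots<a_k=n$ in which every term after the first is a sum of two earlier terms, possibly equal. The least length of such a chain is written $\ell(n)$. Step $j$ is a {\it doubling step} if $a_j=2a_{j-1}$, and an {\it additive step} otherwise. Thus the chain
\begin{equation}\label{example}
1,\ 2,\ 4,\ 5,\ 10,\ 20,\ 22
\end{equation}
has four doubling steps and two additive steps.

In 1939, Brauer \cite{brauer} showed that $\ell(n)\sim\log_2n$. In 1960, Erd\H{o}s \cite{erdos} proved that almost all $n$ satisfy
$$
\ell(n)=\log_2n+(1+o(1))\frac{\log n}{\log\log n},
$$
and he asked for finer information on the distribution of $\ell$. An account of the classical theory is given by Knuth \cite[Section 4.6.3]{knuth}.

De Koninck, Doyon and Verreault \cite{DDV1,DDV2} approached this question through the function
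$$
F(m,r):=\#\{n\in[2^m,2^{m+1}):\ell(n)\le m+r\}
$$
and through the number $G(m,r)$ of addition chains of length $m+r$ whose last term lies in $[2^m,2^{m+1})$. Here $m$ and $r$ are positive integers. In \cite{DDV2} they established the next two theorems under the additional hypothesis $r>m^{0.9}$. Our purpose is to give a simpler proof, which also yields the wider ranges stated here. Put
$$
\beta=\log_2\frac32=0.5849\ldots,\qquad \kappa=2-\frac1\beta=0.2904\ldots.
$$

\begin{theorem}\label{t1}
With $K_3=1/10$ and $K_4=e^{106}$, the inequalities
$$
K_3^r\left(\frac{m^2}{r}\right)^r\le G(m,r)\le K_4^r\left(\frac{m^2}{r}\right)^r
$$
hold whenever $m$ is large enough and $m^\kappa\le r\le m$.
\end{theorem}

\begin{theorem}\label{t2}
Let $0<c<\log2$. With $K_2=e^{86}$ and a computable $K_1=K_1(c)>0$, the inequalities
$$
K_1^rm^r\le F(m,r)\le K_2^rm^r
$$
hold whenever $m$ is large enough in terms of $c$ and $1\le r\le cm/\log m$. The second inequality holds for all $m,r\ge1$.
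\end{theorem}

The upper bounds in \cite{DDV2} are obtained by sorting the steps into four classes, counting each class separately and optimizing over the sizes of the classes. For $F$, one must further discard redundant chains by shifting blocks of steps. We divide out the doubling steps at the outset, so that no chain needs to be discarded, and we give every additive step a weight by one formula. The weighted count that follows is an instance of Rankin's trick. From Erd\H{o}s \cite{erdos} we take the idea of recording the steps as an unordered set, and from \cite{DDV1,DDV2} the observation that no doubling step separates an additive step from its larger summand. A normalization similar to ours is used by Masierak \cite{masierak} to study the sequence $\ell(2^tn)-t$.

For the lower bound on $F$ we keep three ideas of \cite{DDV2}: a reservoir of earlier terms that grows geometrically, long runs of doublings between the phases of growth, and decoding from the last binary digits. The construction there need not be injective, and its collisions are controlled with a directed graph of markers, formal coefficient vectors and random seeds. We let the decoding modulus grow together with the reservoir. Collisions then cannot occur, and none of these three tools is needed. The lower bound on $G$ already has a short proof in \cite{DDV2}, which we include for completeness.

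In what follows, $\log$ is the natural logarithm and $\nu_2$ is the $2$-adic valuation. No result from the papers cited is assumed.

\section{Proving the upper bound in Theorem \ref{t1}}\label{upper}

In this section $1\le r\le m$, and a {\it chain} means an addition chain of length at most $m+r$ leading to some $n\in[2^m,2^{m+1})$. A chain has at most $m$ doubling steps.

\begin{definition}
Consider a chain with $f$ additive steps. For $1\le i\le f$, let $h_i$ be the number of doubling steps before the $i$th additive step, and write the term produced by this step as $2^{h_i}b_i$. Put $h_0=0$ and $b_0=1$, and let $h_{f+1}$ be the total number of doubling steps. The rational numbers $b_0,\ldots,b_f$ form the {\it reduced chain}.
\end{definition}

The terms of the chain are the numbers $2^hb_q$ with $0\le q\le f$ and $h_q\le h\le h_{q+1}$. The $i$th additive step goes from $2^{h_i}b_{i-1}$ to $2^{h_i}b_i$, so that
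$$
\theta_i:=\log_2(b_i/b_{i-1})\in(0,1).
$$
Our first lemma collects some classical facts; see \cite{knuth,schonhage}.

\begin{lemma}\label{growth}
We have $\sum_{i=1}^f(1-\theta_i)\le r$ and $f\le4r$. Moreover, $\theta_i\le\beta$ whenever $h_i>h_{i-1}$.
\end{lemma}

\begin{proof}
The sum equals $f-\log_2b_f=(f+h_{f+1})-\log_2n\le r$. An additive step produces at most the sum of the two preceding terms. If $h_i>h_{i-1}$, as is the case for $i=1$, this gives $b_i\le\frac32b_{i-1}$. Otherwise it gives $b_i\le b_{i-1}+b_{i-2}$. By induction, $b_i\le\gamma^i$ with $\gamma=(1+\sqrt5)/2$, and so $r\ge f(1-\log_2\gamma)\ge f/4$.
\end{proof}

For each additive step of each chain, fix a way of writing the new term $2^{h_i}b_i$ as a sum of two earlier terms. The larger summand is at least half of the sum, so no doubling step occurs between the two. This summand is therefore $2^{h_i}b_p$ for some $p<i$ with $h_{p+1}=h_i$. Writing the other summand as $2^{h_i-d}b_q$, we obtain integers $p,q,d$ with
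\begin{equation}\label{triple}
b_i=b_p+2^{-d}b_q,\qquad 0\le q\le p<i,\qquad d\ge0,
\end{equation}
and
\begin{equation}\label{range}
h_{p+1}-h_{q+1}\le d\le h_{p+1}-h_q.
\end{equation}

\begin{definition}
The {\it code} of a chain is the unordered set $E$ of its $f$ triples $(p,q,d)$. The {\it span} and the {\it weight} of a triple are
$$
u=2^d(p-q+1)\qquad\mbox{and}\qquad w=\max\left(\frac1m,\frac1{u^2}\right).
$$
We write $u_i$ and $w_i$ for their values at the $i$th additive step. The weight $w(E)$ of a code is the product of the weights of its triples.
\end{definition}

For example, the chain \eqref{example} has reduced chain $1,\frac54,\frac{11}8$ and code $\{(0,0,2),(1,0,3)\}$.

\begin{lemma}\label{decode}
The code determines the reduced chain.
\end{lemma}

\begin{proof}
By \eqref{triple} the $f$ triples are distinct, so $f=|E|$. Suppose that $b_0,\ldots,b_{i-1}$ are known, and compute $b_p+2^{-d}b_q$ for all $(p,q,d)\in E$ with $p<i$. These numbers belong to the reduced chain and include $b_i$. Hence $b_i$ is the least of them that exceeds $b_{i-1}$.
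\end{proof}

We next show that the codes have small total weight.

\begin{lemma}\label{total}
The sum of $w(E)$ over all distinct codes $E$ is at most $e^{70r}$.
\end{lemma}

\begin{proof}
Put $H_i=\lfloor rh_i/m\rfloor$ and call $(H_1,\ldots,H_f)$ the {\it profile} of the chain. It is a nondecreasing list of at most $4r$ elements of $\{0,\ldots,r\}$, so there are at most $\sum_{f\le4r}\binom{f+r}{r}=\binom{5r+1}{r+1}\le2^{6r}$ profiles.

Fix a profile, and let $S$ be the set of all triples that occur in chains with this profile. By \eqref{range}, each of them satisfies
$$
\frac mr(H_{p+1}-H_{q+1}-1)<d<\frac mr(H_{p+1}-H_q+1).
$$
For a given $p<f$, the number of possible pairs $(q,d)$ is thus at most
$$
\sum_{q=0}^p\frac mr(H_{q+1}-H_q+3)\le\frac mr(r+3f)\le13m,
$$
and the weights of the corresponding triples add up to at most
$$
\frac{13m}{m}+\sum_{d\ge0}\sum_{j\ge1}\frac1{4^dj^2}<16.
$$
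Hence the weights of the triples in $S$ add up to at most $16f\le64r$. Every chain with our profile has its code contained in $S$, so these codes have total weight at most $\prod_{\tau\in S}(1+w(\tau))\le e^{64r}$. Summing over the profiles proves the lemma.
\end{proof}

To see that no single code has very small weight, we bound a maximum from below by a weighted geometric mean:
\begin{equation}\label{mean}
w_i\ge m^{\lambda-1}u_i^{-2\lambda}\qquad(0\le\lambda\le1).
\end{equation}
The spans are controlled by the following lemma, which says that steps of large span contribute little growth.

\begin{lemma}\label{span}
Every chain satisfies $\prod_{i=1}^fu_i^{\theta_i}\le e^{8r}$.
\end{lemma}

\begin{proof}
Let $y_i=1-b_{i-1}/b_i=1-2^{-\theta_i}$, so that $y_i\ge\theta_i/2$ by concavity. From \eqref{triple} we get $y_ib_i=b_i-b_{i-1}\le2^{-d}b_q$, whence
$$
u_iy_ib_i\le(p-q+1)b_q\le b_0+\cdots+b_{i-1}.
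$$
Multiply this by $y_i/b_i\le1/b_{i-1}-1/b_i$ and sum over $i$ to obtain
$$
\sum_{i=1}^fu_iy_i^2\le\sum_{j=0}^{f-1}b_j\sum_{i=j+1}^f\left(\frac1{b_{i-1}}-\frac1{b_i}\right)\le f.
$$
Since $\theta_i\log u_i\le2y_i\sqrt{u_i}\le1+u_iy_i^2$, it follows that $\sum_i\theta_i\log u_i\le2f\le8r$.
\end{proof}

We can now bound $G(m,r)$. Put $Q=m^2/r$. The hypothesis $m^\kappa\le r\le m$ says precisely that $m\le Q\le m^{1/\beta}$. To a chain of length $m+r$ attach its code $E$ and the two sets
$$
I=\{1\le i\le f:h_i>h_{i-1}\},\qquad V=\{h_i:i\in I\}.
$$
Then $I\subseteq\{1,\ldots,4r\}$, $V\subseteq\{1,\ldots,m\}$ and $|V|=|I|$. The code gives $f$ and the reduced chain, the sets $I$ and $V$ give $h_1,\ldots,h_f$, and $h_{f+1}=m+r-f$. So $(E,I,V)$ determines the chain, and Lemma \ref{total} yields
\begin{equation}\label{Gtotal}
\sum\left(\frac rm\right)^{|V|}w(E)\le e^{70r}\,2^{4r}\left(1+\frac rm\right)^m\le e^{74r},
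\end{equation}
where the sum runs over the $G(m,r)$ chains of length $m+r$.

For $i\notin I$, take $\lambda=\theta_i$ in \eqref{mean} to get $w_i\ge Q^{\theta_i-1}u_i^{-4\theta_i}$. For $i\in I$, Lemma \ref{growth} allows us to take $\lambda=\theta_i/\beta$, which gives
$$
\frac rm\,w_i\ge Q^{-1}m^{\theta_i/\beta}u_i^{-2\theta_i/\beta}\ge Q^{\theta_i-1}u_i^{-4\theta_i}.
$$
Multiplying over $i$ and using Lemmas \ref{growth} and \ref{span}, we find that each summand in \eqref{Gtotal} is at least $Q^{-r}e^{-32r}$. Therefore $G(m,r)\le e^{106r}Q^r$, which is the upper bound in Theorem \ref{t1}.

\section{Proving the upper bound in Theorem \ref{t2}}

If $r>m$, then $F(m,r)\le2^m\le2^r$. Suppose that $r\le m$, so that the lemmas of Section \ref{upper} apply. By \eqref{mean} with $\lambda=\theta_i$ and Lemmas \ref{growth} and \ref{span}, every code satisfies
$$
w(E)\ge\prod_{i=1}^fm^{\theta_i-1}u_i^{-2\theta_i}\ge m^{-r}e^{-16r}.
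$$
In view of Lemma \ref{total}, there are at most $e^{86r}m^r$ codes. A code determines $b_f$ by Lemma \ref{decode}. It therefore determines $n$, the only number of the form $2^hb_f$ in $[2^m,2^{m+1})$. Hence $F(m,r)\le e^{86r}m^r$.

\section{Proving the lower bound in Theorem \ref{t2}}

\subsection{Extending a chain}

Brauer's method \cite{brauer} first builds a table of small integers, and then alternates runs of doublings with additions of table entries. With about $r$ entries and about $m/r$ possible lengths for each run, every addition offers about $m$ choices, as required. The difficulty is that the additions spent on the table offer none. Following \cite{DDV2}, we start from a much smaller table and use the results of one phase as the table, or {\it reservoir}, for the next.

\begin{definition}
Let $\Phi(h,f,N,k)$ be the number of odd integers $x<2^h$ for which some addition chain leading to $x$ has at most $f$ additive steps and contains $N$ odd terms that are pairwise incongruent modulo $2^k$.
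\end{definition}

\begin{lemma}\label{extend}
Let $f\ge0$, and let $h,N,k,L,M$ be positive integers with $M\le NL$. Then
$$
\Phi\bigl(3h+M(k+L),\,f+M,\,M,\,k+L\bigr)\ge\left(\frac{NL}{e}\right)^M\Phi(h,f,N,k).
$$
\end{lemma}

\begin{proof}
For each $x$ counted by $\Phi(h,f,N,k)$, fix an addition chain and a set $T$ of $N$ odd terms as in the definition. Choose an ordered list of $M$ distinct pairs
$$
(t_i,g_i)\in T\times\{k,k+1,\ldots,k+L-1\}\qquad(1\le i\le M).
$$
There are $\binom{NL}{M}M!\ge(NL/M)^M(M/e)^M=(NL/e)^M$ such lists. Using doublings and $M$ additive steps, extend the chain through the terms
$$
x_0=2^{2h}x,\qquad x_i=2^{g_i}x_{i-1}+t_i\qquad(1\le i\le M).
$$
Note that $x_1,\ldots,x_M$ are odd. We show that $x_M$ determines both $x$ and the list, and that it is counted by the left-hand side.

Put $g=g_1+\cdots+g_M$. As $t_i\le x<2^h$ and $g_i\ge1$, we have
$$
0<x_M-2^{2h+g}x=2^g\sum_{i=1}^M\frac{t_i}{2^{g_1+\cdots+g_i}}<2^{h+g}.
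$$
So $x_M<2^{3h+M(k+L)}$, and the binary expansion of $x_M$ begins with that of $x$ followed by $h$ zeros. In particular, $x$ is the odd part of the number formed by the first $h$ digits of $x_M$. Thus $x_M$ determines $x$, and with it $T$.

Given $T$, the residue of $x_i$ modulo $2^k$ identifies $t_i$. Moreover,
\begin{equation}\label{valuation}
\nu_2(x_i-t_i)=g_i\quad(2\le i\le M),\qquad\nu_2(x_1-t_1)=g_1+2h.
\end{equation}
Hence $x_i$ determines $t_i$, $g_i$ and $x_{i-1}$, and the whole list can be read off from $x_M$.

Finally, let $i\ge2$. Since $g_i<k+L$, equation \eqref{valuation} shows that the residue of $x_i$ modulo $2^{k+L}$ already determines $(t_i,g_i)$, and that it is not the residue of any element of $T$. The pairs being distinct, the $M$ odd terms $t_1,x_2,\ldots,x_M$ are pairwise incongruent modulo $2^{k+L}$.
\end{proof}

\subsection{Iterating the construction}

Fix $0<c<\log2$, and then an integer $B\ge4$ such that
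\begin{equation}\label{B}
\frac c{\log2}+\frac1{B-1}<1-\frac3B.
\end{equation}
Let $m$ be large in terms of $c$ and let $1\le r\le cm/\log m$. The estimates that follow are uniform in $r$.

\medskip
\noindent{\bf Part 1. The parameters}

Put $r_j=\lfloor r/B^j\rfloor$, and let $J$ be the least index with $r_J\le r/\log m$. Then $1\le J\le\lceil\log\log m\rceil$. Set $M_J=r_J+1$ and
$$
M_j=r_j-r_{j+1},\qquad L_j=4B+\left\lfloor\frac m{rB^{j+1}}\right\rfloor\qquad(0\le j<J).
$$
For $j<J$ we have $r_j\ge1$ and $M_j\ge r_j/2$. Hence $M_j\ge r/(4B^j)$ for all $j\le J$, and consequently
\begin{equation}\label{choices}
M_{j+1}L_j\ge\frac r{B^j}\ge M_j,\qquad M_{j+1}L_j\ge\frac m{4B^{2j+2}}\qquad(0\le j<J).
\end{equation}

\medskip
\noindent{\bf Part 2. Counting the integers}

Let $k_0=\lceil\log_2m\rceil$. Start from the chain $1,2,3,5,7,\ldots,2r_J+1$, which is the single term $1$ when $r_J=0$. It has $r_J$ additive steps and $M_J$ odd terms, all less than $2^{k_0}$. Thus $\Phi(k_0,r_J,M_J,k_0)\ge1$.

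Apply Lemma \ref{extend} with $(N,M,L)=(M_{j+1},M_j,L_j)$ for $j=J-1,\ldots,1,0$ in turn, as \eqref{choices} permits. Since $\sum_{j<J}M_j=r-r_J$, we arrive at integers $h^*$ and $k^*$ such that
$$
\Phi(h^*,r,M_0,k^*)\ge\prod_{j<J}\left(\frac m{4eB^{2j+2}}\right)^{M_j}.
$$
As $m^{r_J}\le e^r$ and $M_j\le r/B^j$ for $j<J$, the product is at least $K_1^rm^r$, where
$$
K_1=\exp\Bigl(-1-\sum_{j\ge0}B^{-j}\log\bigl(4eB^{2j+2}\bigr)\Bigr)>0.
$$

\medskip
\noindent{\bf Part 3. Bounding their size}

We have $k^*=k_0+\sum_{j<J}L_j$, so the assumption $r\le cm/\log m$ gives
$$
rk^*\le r(k_0+4BJ)+\frac m{B-1}\le\left(\frac c{\log2}+\frac1{B-1}+o(1)\right)m.
$$
The application of Lemma \ref{extend} with index $j$ triples the first argument of $\Phi$ and adds at most $M_jk^*$ to it. It is followed by $j$ further applications. Therefore
$$
h^*\le3^Jk_0+\sum_{j<J}3^jM_jk^*\le O\bigl((\log m)^3\bigr)+\frac{rk^*}{1-3/B},
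$$
and \eqref{B} shows that $h^*\le m$ for large $m$.

We have found at least $K_1^rm^r$ odd integers below $2^m$, each having an addition chain with at most $r$ additive steps. Double each of them until it lies in $[2^m,2^{m+1})$. The resulting integers are distinct, because their odd parts are. The resulting chains end below $2^{m+1}$, so they have at most $m$ doubling steps and length at most $m+r$. Hence $F(m,r)\ge K_1^rm^r$, and Theorem \ref{t2} is proved.

\section{Proving the lower bound in Theorem \ref{t1}}

We use the construction of \cite[Section 5]{DDV2}. Let $1\le r\le m$ and $s=\lfloor m/4\rfloor$. Start with $2s$ doubling steps. Then perform $m-2s$ further doubling steps and $r$ additive steps in any order, each additive step adding one of $1,2,4,\ldots,2^{s-1}$ to the current term. Different choices give different chains of length $m+r$. For large $m$ their number is
$$
\binom{m-2s+r}{r}s^r\ge\left(\frac m{2r}\right)^r\left(\frac m5\right)^r=\left(\frac{m^2}{10r}\right)^r.
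$$
An additive step multiplies the current term by at most $1+2^{-s}$. The last term therefore lies between $2^m$ and $2^m(1+2^{-s})^m$, which is less than $2^{m+1}$ for large $m$. This proves Theorem \ref{t1}.

\medskip
\noindent\textbf{Remark.}
The exponent $\kappa$ in Theorem \ref{t1} cannot be lowered. Fix $0<a<\kappa$, and let $r=\lfloor m^a\rfloor$ and $k=\lfloor r/(1-\beta)\rfloor$ with $m$ large. Starting from $1$, perform $k$ moves $x\to2x\to3x$ and $m+r-2k$ moves $x\to2x$ in any order. This gives $\binom{m+r-k}{k}$ distinct chains of length $m+r$, all leading to $2^{m+r-k(1-\beta)}\in[2^m,2^{m+1})$. Hence
$$
\log G(m,r)\ge\left(\frac{1-a}{1-\beta}+o(1)\right)r\log m,
$$
whereas $\log\bigl(K^r(m^2/r)^r\bigr)=(2-a+o(1))r\log m$ for any fixed $K>0$. The inequality $(1-a)/(1-\beta)>2-a$ is equivalent to $a<\kappa$.

\end{document}
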